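\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,thmtools,thm-restate,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}[lemma]{Claim}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{observation}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\LOCAL}{\textsf{LOCAL}}
\newcommand{\SLOCAL}{\textsf{SLOCAL}}
\newcommand{\OL}{\textsf{Online-LOCAL}}
\newcommand{\DL}{\textsf{Dynamic-LOCAL}}
\newcommand{\DLpm}{\textsf{Dynamic-LOCAL}$^{\pm}$}
\newcommand{\QL}{\textsf{Quantum-LOCAL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cA}{\mathcal{A}}

\title{Separating Online-LOCAL from LOCAL\\ on Trees at Constant Locality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
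\maketitle

\begin{abstract}
Akbari et al.\ (STOC 2025) proved that a locally checkable labeling problem (LCL) on \emph{rooted} trees has constant locality in the \OL{} model exactly when it can be solved in $O(\log^* n)$ rounds in the \LOCAL{} model. Their work left the case of unrooted trees open. We show that the equivalence fails there: we construct an LCL that has locality $O(1)$ in deterministic \OL{} on all graphs, while on trees it has locality $\Theta(\log n)$ in deterministic \LOCAL{} and $\Theta(\log\log n)$ in randomized \LOCAL. The construction gives three further results.
\begin{enumerate}
\item The problem has locality $\Omega(\log^* n)$ in \DL. This answers the question of whether some LCL separates \DL{} from \OL.
\item On trees, the problem has locality $\Omega(\log^* n)$ in the non-signaling model, and hence in \QL.
\item A relaxation of the problem has locality $O(1)$ in \DL{} but $\Omega(\log^* n)$ once edge deletions are allowed.
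\end{enumerate}
\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{locality} of a graph problem is the radius within which an algorithm has to look, or to act, in order to solve it. It can be measured in several settings.

\begin{description}
\item[Distributed setting:] In \LOCAL~\cite{Lin92}, all nodes choose their outputs at once, each from its own radius-$T$ neighborhood. \QL{} adds quantum communication, and the non-signaling model permits every output distribution that respects causality~\cite{GKM09,AF14}.
\item[Sequential and online settings:] In \SLOCAL~\cite{GKM17}, nodes are handled in an adversarial order, and each can read what was stored earlier within distance $T$. In \OL~\cite{AEL23}, the algorithm also remembers everything it has seen.
\item[Dynamic setting:] In \DL~\cite{AEL23}, edges arrive one at a time, and the solution must be repaired within distance $T$ of each new edge. In \DLpm, edges may also be deleted.
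\end{description}

We study \emph{locally checkable labeling} problems (LCLs)~\cite{NS95}. For LCLs on rooted trees, Akbari et al.~\cite{ACd25} showed that these settings agree at the bottom of the complexity scale:
\[
\begin{gathered}
\text{$O(\log^* n)$ in \LOCAL}\iff\text{$O(1)$ in \SLOCAL}\iff\text{$O(1)$ in non-signaling}\\
\iff\text{$O(1)$ in \DL}\iff\text{$O(1)$ in \OL}.
\end{gathered}
\]
Their theorem allows arbitrary input labels. By the recent work of Flin, Li, and Suomela~\cite{FLS26}, locality $O(1)$ in \QL{} belongs to the same list.

\paragraph{Unrooted trees.}
Without a root, the known general results concern the superlogarithmic range~\cite{DKL24,dAL26}. Below that range, the standard example of a separation is sinkless orientation. It has deterministic locality $\Theta(\log n)$ in \LOCAL{} and $O(\log\log n)$ in \SLOCAL, and hence in \OL; see~\cite{BKK23}. However, Brandt and G\"ottlicher~\cite{BG26} proved that its \OL{} locality is $2^{\Omega(\log^* n)}$, so it does not decide the following question.

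\begin{center}
\fbox{\parbox{0.78\linewidth}{\centering\emph{Can every LCL with constant \OL{} locality on trees be solved in $O(\log^* n)$ rounds in \LOCAL?}}}
\end{center}

A positive answer would extend the whole list above to unrooted trees. We give a negative answer, using a problem $\Pi$ that we call \emph{relay labeling} (Definition~\ref{def:relay}). It is an LCL on graphs of maximum degree $5$, and it involves no promise on the input.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
Relay labeling has locality $O(1)$ in deterministic \OL. On trees, it has locality $\Theta(\log n)$ in deterministic \LOCAL{} and $\Theta(\log\log n)$ in randomized \LOCAL.
\end{restatable}

On bounded-degree graphs, an \SLOCAL{} algorithm of locality $T\ge1$ can be run in $2^{O(T)}\log^* n$ rounds of \LOCAL, one class of a distance-$(2T+1)$ coloring at a time~\cite{GKM17,Lin92}. So the global memory is what makes the problem easy.

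\begin{corollary}
On trees, relay labeling has locality $\Omega(\log\log n)$ in deterministic \SLOCAL.
\end{corollary}

\paragraph{Dynamic algorithms.}
\OL{} can simulate \DL, and it is strictly stronger for general problems~\cite{AEL23}. Bourreau et al.~\cite{BCGK26} recently showed that $3$-coloring bipartite graphs has the same locality in both models, and raised the question of an LCL separation between them. Our main technical result provides one.

\begin{restatable}{theorem}{thmdyn}\label{thm:dyn}
Relay labeling has locality $\Omega(\log^* n)$ in \DL, even if the graph is a forest at all times.
\end{restatable}

All our other lower bounds follow from Theorem~\ref{thm:dyn}. They hold even for a relaxation $\Pi^\circ$ of $\Pi$ (Definition~\ref{def:relaxed}), which also tells the two dynamic models apart.

\begin{restatable}{theorem}{thmpm}\label{thm:pm}
The LCL $\Pi^\circ$ has locality $O(1)$ in \DL, and locality $\Omega(\log^* n)$ in \DLpm{} even on forests.
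\end{restatable}

\begin{corollary}
On forests, the classes of LCLs of constant locality in \DLpm, \DL, and \OL{} are pairwise distinct.
\end{corollary}

\paragraph{Quantum algorithms.}
Randomized \OL{} simulates the non-signaling model~\cite{ACd25}, and this is how the quantum lower bounds of~\cite{DKL24,BG26} were obtained. The next theorem is a quantum lower bound on trees that cannot be obtained in that way.

\begin{restatable}{theorem}{thmns}\label{thm:ns}
On trees, $\Pi$ and $\Pi^\circ$ have locality $\Omega(\log^* n)$ in the non-signaling model and in \QL.
\end{restatable}

\paragraph{Remaining questions.}
We do not know whether the $\Omega(\log^* n)$ bounds are tight. Also, our problems take a partial edge orientation as input, so they do not settle the narrower setting of input-free LCLs on regular trees~\cite{DKL24}.

\subsection{Technical Overview}

\subsubsection{Relay Labeling}

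In relay labeling, a node can play two roles. It is a vertex of one auxiliary path, and it may be an edge of another, in which case we call it a \emph{joint}. A solution cuts the auxiliary paths into blocks and elects a root in each block. The whole block copies a bit from its root, namely the root's \emph{signal}. The signal of a cut joint is the maximum of the bits of the two blocks that it separates. Thus a bit passes from one path to the next whenever a cut joint serves as a root.

An online algorithm can leave a block without a root while the block grows, and cut only between two blocks whose bits are already known. A distributed algorithm cannot elect a root in a long block. Intuitively, it has to cut often, and this should let a bit travel far. The difficulty is that the algorithm chooses both the cuts and the roots, and may choose them so as to stop the bit.

\subsubsection{Lower Bound for Dynamic Algorithms}

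We build on the adversary with which Chang, Mishra, Nguyen, Yang, and Yeh~\cite{CMN24} proved that $3$-coloring grids has locality $\Omega(\log n)$ in \OL. It lets the algorithm label two disconnected fragments, and only then decides how they fit together, so that the labels cannot match. Global memory is no defense against this. Each level of recursion turns one mismatch into a gain of one in a potential, until the potential is too large for the locality $T$.

Our potential is the distance $k$ from which the signal of a node can be switched from $0$ to $1$. To pass from $k$ to $k+1$, we take two paths whose vertices can all be switched from distance $k$, and we switch the middle of each. We then glue the paths in the directions that force a cut between the two middles. When the remaining vertices are switched, this cut has to report a $1$, and it lies one step further from the updates that caused the change.

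The position of the cut is not known in advance. We handle this with two-player games in the style of Marks~\cite{Mar16}, whose method was brought to \LOCAL{} by Brandt et al.~\cite{BCG22}. If a signal cannot be switched from distance $k+1$, then determinacy gives a strategy that \emph{prevents} the switch, and we run it at every possible position of the cut.

Two adjustments are needed for this to work against an algorithm that sees the whole graph. First, the games run on staggered clocks, so that the middle of a fragment is finished while its ends can still be glued. Second, each strategy has to beat an opponent made up of all the other strategies. We arrange this by choosing the sizes of the moves with Ramsey's theorem, which is the source of the $\log^* n$.

\subsection{Roadmap}

Section~\ref{sec:prelim} defines the problems and the models. Section~\ref{sec:dyn} proves Theorem~\ref{thm:dyn}. Section~\ref{sec:static} derives the lower bounds for distributed algorithms, including Theorem~\ref{thm:ns}. Section~\ref{sec:alg} gives the algorithms and completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:pm}.

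\section{Preliminaries}\label{sec:prelim}

An input graph $G$ is simple, has $n$ nodes, and has maximum degree at most $5$. Some of its edges are oriented and are called \emph{arcs}; the others are \emph{plain}. Distances ignore orientations and are infinite between components. The distance of an edge from a node is that of its nearer endpoint; for a newly inserted edge it is measured after the insertion. We write $[r]=\{1,\dots,r\}$, and $\cB(U,T)$ for the set of nodes within distance $T$ of $U$. The \emph{$T$-view} of $U$ consists of $\cB(U,T)$ and all edges incident to it, with their orientations and the identifiers of their endpoints.

\subsection{Relay Labeling}

A node is a \emph{joint} if it has out-degree exactly $2$ and both of its out-neighbors have in-degree at most $2$.

\begin{definition}[Relay labeling]\label{def:relay}
In the problem $\Pi$, every node $v$ outputs a \emph{signal} $s(v)\in\{0,1\}$, a \emph{value} $x(v)\in\{0,1\}$, and a \emph{parent} $p(v)$, which is a neighbor of $v$ or $\bot$. The constraints at $v$ are as follows.
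\begin{enumerate}[label=(R\arabic*)]
\item Either $p(v)$ is a joint with an arc to $v$, or $p(v)=\bot$ and $x(v)=s(v)$. In the second case, $v$ is a \emph{root}.
\item If $v$ is not a joint, then $s(v)$ is the out-degree of $v$ modulo $2$.
\item If $v$ is a joint with out-neighbors $a$ and $b$, then $v$ is open or cut:
\begin{itemize}
\item $v$ is \emph{open} if exactly one of $a,b$ has parent $v$, $x(a)=x(b)$, and $s(v)=0$;
\item $v$ is \emph{cut} if neither of $a,b$ has parent $v$, and $s(v)=\max\{x(a),x(b)\}$.
\end{itemize}
\end{enumerate}
\end{definition}

A parent is specified by marking an incident half-edge. The label sets are finite and the constraints have constant radius, so $\Pi$ is an LCL. An isolated node has exactly one correct label.

\begin{definition}[Relaxed relay labeling]\label{def:relaxed}
A node is \emph{settled} if it and all its out-neighbors have degree $5$. In the problem $\Pi^\circ$, constraints (R1)--(R3) are imposed at $v$ only if $v$ and all its out-neighbors are settled.
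\end{definition}

Let $J(G)$ be the multigraph on $V(G)$ in which each joint contributes an edge between its two out-neighbors. We identify this edge with the joint. The maximum degree of $J(G)$ is at most $2$, so its components are paths and cycles. If $G$ is a forest, they are paths.

A forest is \emph{admissible} if all its edges are arcs and all in-degrees and out-degrees are at most $2$. Its joints are simply its nodes of out-degree $2$.

\subsection{Models}

Algorithms know $n$. Randomized, quantum, and non-signaling algorithms must succeed with probability at least $1-1/n$. Online and dynamic algorithms are deterministic.

\paragraph{The \LOCAL{} model.} Nodes have distinct identifiers of polynomial size. In an algorithm of locality $T$, the output of a node is a function of its $T$-view. In the randomized version, it may also depend on private random strings of the nodes in the view.

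\paragraph{The non-signaling model.} An algorithm assigns a distribution of output labelings to every input graph on the node set $[n]$. It has locality $T$ if, for every node set $U$, the marginal on $U$ depends only on the $T$-view of $U$. Every $T$-round \QL{} algorithm is such an algorithm, even if it starts from shared entanglement~\cite{GKM09,AF14}. This is the only fact about \QL{} that we use.

\paragraph{The \OL{} model.} An adversary reveals the nodes in some order $v_1,\dots,v_n$. The algorithm must irrevocably label $v_i$ when it is revealed. It then knows $v_1,\dots,v_i$ and the subgraph induced by $\cB(\{v_1,\dots,v_i\},T)$.

\paragraph{The dynamic models.} In \DL, an adversary starts from $n$ isolated nodes and inserts edges one at a time. The algorithm knows the full history. After each insertion it must restore a correct labeling, changing outputs only within distance $T$ of the new edge. In \DLpm, the adversary may also delete edges, under the same rule. The definition in~\cite{AEL23} also lets nodes arrive over time, which affects none of our arguments.

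\section{Hardness of Relay Labeling in \texorpdfstring{\DL}{Dynamic-LOCAL}}\label{sec:dyn}

This section proves Theorem~\ref{thm:dyn}. Section~\ref{sec:props} collects properties of relay labelings and replaces the algorithm by a set of labeled trees. Section~\ref{sec:game} defines the games. Section~\ref{sec:glue} contains the gluing argument.

\subsection{Properties of Relay Labelings}\label{sec:props}

A \emph{line} in an admissible forest is a path
\[
c_0\leftarrow j_1\rightarrow c_1\leftarrow j_2\rightarrow\cdots\leftarrow j_q\rightarrow c_q
\]
such that no other arc enters any of $c_0,\dots,c_q$. We call the $c_i$ its \emph{cells} and the $j_i$ its \emph{joints}.

\begin{lemma}[Labels along a line]\label{lem:line}
Consider a line in a correctly labeled admissible forest, and let $0\le a<b\le q$.
\begin{enumerate}[label=(\roman*)]
\item Let $y\in\{0,1\}$. Suppose that $s(c_i)=y$ for all $a\le i\le b$, that $a=0$ or $x(c_a)=y$, and that $b=q$ or $x(c_b)=y$. Then $x(c_i)=y$ for all $a\le i\le b$. If $y=0$, then $j_{a+1},\dots,j_b$ all have signal $0$.
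\item If $p(c_a)\ne j_{a+1}$ and $p(c_b)\ne j_b$, then one of $j_{a+1},\dots,j_b$ is cut.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), start at $c_i$ and repeatedly move from the current cell to the other out-neighbor of its parent. By (R3), this walk preserves the value and never turns back. If it stops at a root among $c_a,\dots,c_b$, the value is $y$ by (R1). Otherwise it leaves this range through $c_a$ with $a>0$ or through $c_b$ with $b<q$, and the value is $y$ by assumption. The last statement follows from (R3).

For (ii), only the $b-a-1$ cells strictly between $c_a$ and $c_b$ can have one of these $b-a$ joints as a parent. So one of the joints is not a parent, and it is cut.
\end{proof}

\begin{definition}[Closed family]
Let $\cS$ be an isomorphism-invariant family of correctly labeled admissible trees that contains the one-node tree. We call $\cS$ \emph{$(T,m)$-closed} if the following holds. Whenever adding an arc between two disjoint members of $\cS$ gives an admissible tree with at most $m$ nodes, this tree can be made a member of $\cS$ by changing labels within distance $T$ of the arc.
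\end{definition}

The next lemma removes the memory of the algorithm. It is a dynamic counterpart of the reduction to amnesiac online algorithms in~\cite{ACd25}.

\begin{lemma}\label{lem:closed}
Let $K=64^m$ and $n\ge(4K)^K$. If a \DL{} algorithm of locality $T$ solves $\Pi$ on admissible forests with $n$ nodes, then a $(T,m)$-closed family exists.
\end{lemma}

\begin{proof}
There are at most $4^{i-1}$ trees with $i$ nodes. Each node has $4$ choices of signal and value. Each edge has $4$ choices for its direction and for whether its tail is the parent of its head. Summing over $i\le m$, there are at most $K$ isomorphism classes of correctly labeled admissible trees with at most $m$ nodes.

We act as the adversary. We maintain a set $\cS_j$ of $j$ such classes, each of which occurs as at least $q_j=(4K)^{K+1-j}$ components of the current labeled forest. Initially, $\cS_1$ consists of the one-node tree.

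Suppose that $\cS_j$ is not $(T,m)$-closed, and take two members and an arc that witness this. Insert the corresponding arc in $q_j/4$ disjoint pairs of components. This uses at most $q_j/2$ copies of any class, and no insertion affects the labels of another component. By the choice of the witness, none of the new components lies in $\cS_j$. At least $q_j/(4K)=q_{j+1}$ of them are isomorphic, and adding their class gives $\cS_{j+1}$. There are at most $K$ classes, so some $\cS_j$ is $(T,m)$-closed.
\end{proof}

\subsection{The Switching Game}\label{sec:game}

\paragraph{Parameters.}
Fix $T\ge0$ and set
\[
P=2T+3,\qquad D=3P+1,\qquad M=(4D+3)D/2.
\]
Thus $P$ is odd and $D$ is even. Let $N$ be the least integer such that every coloring of the $D$-subsets of an $N$-set with $2^{T+2}$ colors has a monochromatic set of size $2M+1$. By the bound of Erd\H{o}s and Rado~\cite{ER52}, the Ramsey number for $d$-subsets, $c$ colors, and a monochromatic set of size $q$ has iterated logarithm $O(d+\log^*(cq))$. Hence
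\begin{equation}\label{eq:m}
m:=2^{D+N}\qquad\text{satisfies}\qquad\log^* m=O(T+1).
\end{equation}
We will show that no $(T,m)$-closed family exists. Assume for contradiction that $\cS$ is one.

\paragraph{The game.}
For integers $0\le k\le T+1$ and $t\ge0$, let
\[
\rho_k(t)=\min\bigl\{\,t-1,\ \max\{k,|t-2P|\}\,\bigr\}.
\]
As $t$ grows, this radius rises above $T$, falls to $k$ at time $2P$, and rises again. The following facts are immediate from the formula.

\begin{observation}\label{obs:rho}
The functions $\rho_k$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item $\rho_k(t)\le t-1$ and $|\rho_k(t)-\rho_k(t')|\le|t-t'|$.
\item $\rho_k(t)\le\rho_{k+1}(t)\le\rho_k(t)+1$ for $k\le T$.
\item $\rho_k(t)>T$ for $t\in\{P,P+1,3P,3P+1\}$.
\item $\rho_0(2P)=0$, and $\rho_{T+1}(t)>T$ for all $t\ge P$.
\end{enumerate}
\end{observation}

Consider a labeled forest whose components lie in $\cS$. An \emph{insertion} adds an arc between two components and changes labels within distance $T$ of the arc, so that the merged component lies in $\cS$. Whoever makes the insertion also chooses the new labels.

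\begin{definition}[Switching game]
Let $\beta=(\beta_0,\dots,\beta_{3P})$ be a sequence of $D$ positive integers, called \emph{budgets}. The game $\Gamma_k(\beta)$ starts from infinitely many isolated nodes, one of which is a distinguished node $z$. There are moves $t=0,\dots,3P$. \emph{Sender} makes the even moves and \emph{Receiver} makes the odd moves, subject to three rules.
\begin{enumerate}[label=(G\arabic*)]
\item Move $t$ is a possibly empty sequence of at most $\beta_t$ insertions. Each of its arcs is at distance at least $\rho_k(t)$ from $z$ when it is inserted.
\item No arc of Sender enters $z$, and no arc of Receiver leaves $z$.
\item No node other than $z$ is incident to arcs of both players.
\end{enumerate}
Sender wins if $s(z)=0$ after move $P$ and $s(z)=1$ after move $3P$. Otherwise Receiver wins.
\end{definition}

The game has finitely many moves and perfect information, so one player has a winning strategy. The rules are invariant under renaming nodes, so the winner does not depend on $z$.

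Read each $D$-subset of $\{2^D,2^{D+1},\dots,2^{D+N-1}\}$ as an increasing sequence $\beta$, and color it by the set of all $k$ for which Sender wins $\Gamma_k(\beta)$. By the choice of $N$, there is a monochromatic set
\[
H=\{h_1<h_2<\dots<h_{2M+1}\}.
\]
Call $k$ \emph{switchable} if Sender wins $\Gamma_k(\beta)$ for every increasing sequence $\beta$ from $H$. If $k$ is not switchable, then Receiver wins $\Gamma_k(\beta)$ for every such $\beta$.

\begin{lemma}\label{lem:ends}
The number $0$ is switchable, and $T+1$ is not.
\end{lemma}

\begin{proof}
In $\Gamma_0(\beta)$, Sender passes in every move except move $2P$, where it inserts an arc from $z$ to an isolated node. This is allowed because $\rho_0(2P)=0$. The budgets are distinct powers of two below $m$, so fewer than $m$ arcs are ever present, and closedness supplies the new labels. By (G2), the out-degree of $z$ is $0$ after move $P$ and $1$ after move $3P$. So Sender wins by (R2).

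In $\Gamma_{T+1}(\beta)$, every arc inserted after move $P$ is at distance more than $T$ from $z$. So $s(z)$ does not change after move $P$, and Receiver wins.
\end{proof}

\subsection{Gluing Two Fragments and the Lower Bound Proof}\label{sec:glue}

\begin{lemma}\label{lem:step}
If $k\le T$ is switchable, then so is $k+1$.
\end{lemma}

\begin{proof}
Suppose that $k$ is switchable and $k+1$ is not. We play many games on one labeled forest and reach an incorrect labeling.

\paragraph{The fragments.}
We will build two lines $a_{-D},\dots,a_D$ and $b_{-D},\dots,b_D$, with cells at the even indices and joints at the odd indices. Later we glue them into one line using one more joint $g$. We call these $4D+3$ nodes the \emph{line nodes}, and the $4D+2$ arcs between them the \emph{line arcs}. In this proof, ``cell'' and ``joint'' refer to these roles only.

Each line node $v$ is the distinguished node of its own game, in which we follow a winning strategy $\sigma_v$. For a cell, this is a strategy of Sender in $\Gamma_k$. For a joint, it is a strategy of Receiver in $\Gamma_{k+1}$. In the game of $v$, every insertion not made by $\sigma_v$ is attributed to the opponent. We write $(v,t)$ for move $t$ of $\sigma_v$, where $t$ is even for cells and odd for joints. There are $M$ such moves in total.

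\paragraph{The schedule.}
The run has the following stages. Within a stage, the moves are made in order of increasing $t$, with ties broken in a fixed way.
\begin{description}
\item[Stage 0:] Every cell makes its move $0$. By renaming nodes, we choose the strategies so that these moves touch pairwise disjoint node sets and no line node other than their own. Then we insert the line arcs of the two fragments.
\item[Stage 1:] Make the moves $(a_i,t)$ and $(b_i,t)$ with $1\le t\le\min\{P,D-|i|\}$.
\item[Stage 2:] Make the moves $(a_i,t)$ and $(b_i,t)$ with $P<t\le3P-|i|$.
\item[Gluing:] Inspect the current labels and choose $\varepsilon,\delta\in\{-1,1\}$ such that
\begin{equation}\label{eq:glue}
p(a_0)\ne a_\varepsilon\qquad\text{and}\qquad p(b_0)\ne b_\delta.
\end{equation}
Let $g$ be an isolated node, and insert the arcs $g\to a_{\varepsilon D}$ and $g\to b_{\delta D}$.
\item[Stage 3:] Make all remaining moves with $t\le P$, including those of $g$.
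\item[Stage 4:] Make all remaining moves.
\end{description}
When we insert a line arc, we use any relabeling supplied by closedness. The moves of Stage~0 act on different components, so they commute. In the game of a cell, we may therefore treat its own move $0$ as the first one, and the rest of Stage~0 as part of move $1$.

\paragraph{The budgets.}
Number the $M$ moves in the order of the schedule. This numbering is known in advance, as it does not depend on $\varepsilon$ and $\delta$. If $(v,t)$ has number $\ell$, then in the game of $v$ we set $\beta_t=h_{2\ell}$ and, if $t\ge1$, $\beta_{t-1}=h_{2\ell-1}$. For a cell we also set $\beta_{3P}=h_{2M+1}$. This gives every line node an increasing sequence from $H$, so the winning strategies $\sigma_v$ exist.

There are $4D+2\le2^D\le h_1$ line arcs, and the $h_i$ are distinct powers of two. So for $2\le\ell\le M$, the number of insertions before the move numbered $\ell$ is at most
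\begin{equation}\label{eq:budget}
h_1+(h_2+h_4+\dots+h_{2\ell-2})<h_{2\ell-1}<m.
\end{equation}
The same bound with $\ell=M+1$ holds for the whole run. In particular, components never exceed $m$ nodes, so closedness applies to the line arcs.

\paragraph{The clocks.}
The \emph{clock} $\tau(v)$ is $0$ until $\sigma_v$ has moved, and it is $t+1$ if the latest move of $\sigma_v$ was $(v,t)$. It is thus the index of the opponent's move in progress. For a joint, clock $3P+1$ means that its game has ended.

Let $v$ and $w$ be adjacent line nodes and let $t\ge1$. Then $(w,t-1)$ belongs to the same stage as $(v,t)$ or to an earlier one, so it is made first. Indeed, the bounds $D-|i|$ and $3P-|i|$ change by one between neighbors, we have $3P<D$, and the end cells make no move in Stages~1 and~2. For the same reason, $(v,t)$ precedes $(w,t+1)$ whenever the latter exists. So when $(v,t)$ is made, every line neighbor of $v$ has clock exactly $t$, and $\tau(v)$ goes from $t-1$ to $t+1$.

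After Stage~0, cells have clock $1$ and joints have clock $0$. The same is true of the end cells and $g$ at the gluing. Hence, from the end of Stage~0 on, \emph{the clocks of adjacent line nodes differ by exactly one}.

\begin{claim}\label{clm:legal}
For every line node $u$, each arc not inserted by $\sigma_u$ is at distance at least $\rho_{k+1}(\tau(u))$ from $u$ when it is inserted. Moreover, the opponent of $\sigma_u$ obeys (G1)--(G3).
\end{claim}

\begin{proof}
We use induction along the run. As long as its opponent has played legally, each strategy obeys the rules of its own game.

Let the \emph{territory} of $v$ consist of $v$ and the endpoints of the arcs inserted by $\sigma_v$. The territories are disjoint after Stage~0, and $g$ is isolated when it is chosen. From then on, every line node is incident to a line arc. So rule (G3) in the game of $v$ forbids $\sigma_v$ to touch another territory. Hence the territories remain disjoint, and only line arcs run between them. This gives (G3) for the opponent of $\sigma_u$. It also gives (G2), since line arcs enter cells and leave joints. The opponent respects its budgets by~\eqref{eq:budget}.

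It remains to prove the distance bound, which implies the rest of (G1) because $\rho_{k+1}\ge\rho_k$. The arcs of the moves $(v,0)$ with $v\ne u$ are at infinite distance from $u$. When the line arcs of Stage~0 are inserted, all clocks are at most $1$, so the required distance is at most $0$. For $u=g$ there is nothing to check until its first move.

At the gluing, suppose that $u$ is at distance $d$ from the glued end of its fragment. Then $\tau(u)\le d+1$, and both new arcs are at distance at least $d\ge\rho_{k+1}(\tau(u))$ from $u$.

Finally, consider an arc inserted in a move $(v,t)$ with $v\ne u$ and $t\ge1$. We may assume that it lies in the component of $u$. The path from the arc to $u$ passes through $v$ and then follows $d\ge1$ line arcs. The line neighbors of $v$ have clock $t$, so $|\tau(u)-t|\le d-1$. By Observation~\ref{obs:rho}, the distance of the arc from $u$ is at least
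\[
\rho_k(t)+d\ \ge\ \rho_k(\tau(u))+1\ \ge\ \rho_{k+1}(\tau(u)).\qedhere
\]
\end{proof}

No arc other than a line arc enters a cell or leaves a joint. So the two fragments, and later their union with $g$, are indeed lines. Claim~\ref{clm:legal} has three further consequences.
\begin{enumerate}[label=(\Alph*)]
\item \emph{The label of a line node is constant while its clock stays at one of $P$, $P+1$, $3P$, $3P+1$.} This follows from Observation~\ref{obs:rho}(iii).
\item \emph{A cell has signal $0$ while its clock is $P$, and signal $1$ while its clock is $3P$.} Its opponent could end the current move and pass from then on, and Sender would still win.
\item \emph{If a joint has signal $0$ at some time when its clock is $P+1$, then it has signal $0$ at the end of the run.} By (A), its signal after move $P$ was $0$. Since Receiver wins, its signal after move $3P$ is $0$, and by (A) it stays $0$.
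\end{enumerate}

\begin{claim}\label{clm:zero}
After Stage 1, every cell with index $|i|\le2P$ has clock $P$ and value $0$, and every joint with index $|i|\le2P$ has clock $P+1$ and signal $0$.
\end{claim}

\begin{proof}
The clocks are as stated because $D-|i|\ge P$. For the labels, consider a different continuation after Stage~1: skip Stage~2 and the gluing, and make the moves of Stage~3 other than those of $g$. The arguments for the budgets, the clocks, and Claim~\ref{clm:legal} apply unchanged to this run, so (A) and (B) hold for it.

At its end, every cell has clock $P$ and hence signal $0$. Apply Lemma~\ref{lem:line}(i) to each whole fragment: all cells have value $0$ and all joints have signal $0$. The nodes with $|i|\le2P$ make no move in this continuation. By (A), they had the same labels after Stage~1.
\end{proof}

\paragraph{The contradiction.}
Return to the actual run, and consider the following part of the glued line:
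\[
a_0\ \cdots\ a_{2P\varepsilon}\ \cdots\ a_{\varepsilon D}\leftarrow g\rightarrow b_{\delta D}\ \cdots\ b_{2P\delta}\ \cdots\ b_0 .
\]
Nodes with $|i|\ge2P$ make no move in Stage~2. So after Stage~3, all cells from $a_{2P\varepsilon}$ to $b_{2P\delta}$ have clock $P$, and they have signal $0$ by (B). The two cells $a_{2P\varepsilon}$ and $b_{2P\delta}$ have had clock $P$ since Stage~1, so they have value $0$ by Claim~\ref{clm:zero} and (A). By Lemma~\ref{lem:line}(i), all joints between them have signal $0$ at this time, when their clock is $P+1$. Claim~\ref{clm:zero} covers the other joints between $a_0$ and $b_0$. By (C), \emph{every joint between $a_0$ and $b_0$ has signal $0$ at the end of the run.}

On the other hand, at the end of the run every cell has clock $3P$. So every cell has signal $1$ by (B), and value $1$ by Lemma~\ref{lem:line}(i). The cells $a_0$ and $b_0$ have had clock $3P$ since Stage~2, so \eqref{eq:glue} still holds by (A). By Lemma~\ref{lem:line}(ii), some joint between $a_0$ and $b_0$ is cut. Its signal is $1$ by (R3), a contradiction.
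\end{proof}

The lower bound now follows.

\thmdyn*

\begin{proof}
Lemmas~\ref{lem:ends} and~\ref{lem:step} contradict each other. So for every $T$, there is no $(T,m)$-closed family with $m$ as in~\eqref{eq:m}. Suppose that an algorithm of locality $T$ solves $\Pi$ on admissible forests with $n$ nodes. By Lemma~\ref{lem:closed}, we have $n<(4K)^K$ with $K=64^m$. Hence $\log^* n\le\log^* m+O(1)=O(T+1)$.
\end{proof}

The proof uses only admissible forests, and we will apply the theorem in this form. It does not apply to online algorithms, because the game reads the label of the same node at two different times.

\section{Hardness of Relay Labeling in Distributed Models}\label{sec:static}

We turn distributed algorithms for $\Pi^\circ$ on trees into dynamic algorithms for $\Pi$ on admissible forests. Every solution of $\Pi$ solves $\Pi^\circ$, so the resulting lower bounds hold for both problems.

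\subsection{From Forests to Trees}

Fix $T$, let $R=T+2$, and let $n\ge r(5R+1)$. For each $v\in[r]$, reserve five lists of $R$ nodes from $[n]\setminus[r]$, with all lists disjoint. Given an admissible forest $F$ on $[r]$, we build a tree $\widehat F$ on $[n]$ using plain edges. Attach to each $v$ its first $5-\deg_F(v)\ge1$ lists as paths, called \emph{tails}. Choose one tail in each component, and join the far ends of the chosen tails and all unused nodes into a single path.

In $\widehat F$, all nodes of $[r]$ are settled, and the joining path is at distance $R$ from $[r]$. This gives the following.

\begin{observation}\label{obs:pad}
A solution of $\Pi^\circ$ on $\widehat F$ restricts to a solution of $\Pi$ on $F$. For $U\subseteq[r]$, the $T$-view of $U$ in $\widehat F$ is determined by its $T$-view in $F$.
\end{observation}

A forest on $[r]$ has fewer than $r$ arcs. So at most $r^{2r}$ sequences of arcs build an admissible forest on $[r]$, and there are at most $r^{2r}$ such forests.

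\subsection{Classical Algorithms}

The next proof follows the speedup and derandomization arguments of Chang, Kopelowitz, and Pettie~\cite{CKP19}.

\begin{lemma}\label{lem:local}
On trees, $\Pi^\circ$ has locality $\Omega(\log n)$ in deterministic \LOCAL{} and $\Omega(\log\log n)$ in randomized \LOCAL.
\end{lemma}

\begin{proof}
Fix $n$, let $\cA$ have locality $T$ on $n$-node trees, and set $r=5^{2R}$. We show that $n<r(5R+1)$ if $\cA$ is deterministic, and $n\le r^{2r}$ if it is randomized. This implies the lemma.

Suppose otherwise. In both cases the trees $\widehat F$ are defined. In the randomized case, a union bound lets us fix the random string of each node in $[n]$ so that $\cA$ succeeds on all of them. So we may assume that $\cA$ is deterministic and correct on every $\widehat F$.

We now give a dynamic algorithm for admissible forests $G$ of \emph{any} size. It maintains a coloring $V(G)\to[r]$ in which distinct nodes within distance $2R$ have different colors. After an insertion, it uncolors all nodes within distance $2R$ of the new arc and recolors them greedily. This is possible because a ball of radius $2R$ has at most $r$ nodes.

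For a node $v$, rename the nodes of $G[\cB(v,R)]$ by their colors and add the unused colors as isolated nodes. This gives an admissible forest $F_v$ on $[r]$. Node $v$ adopts the output of $\cA$ at its copy in $\widehat{F_v}$.

If $w$ is a neighbor of $v$, its copy has the same $T$-view in $F_v$ and in $F_w$. By Observation~\ref{obs:pad}, the outputs of $v$ and its neighbors therefore agree with one correct labeling of $F_v$. So the constraints at $v$ hold. An insertion changes $F_v$ only if $v$ is within distance $3R$ of the new arc. The dynamic locality is thus at most $3R$ for forests of every size, contradicting Theorem~\ref{thm:dyn}.
\end{proof}

\subsection{Quantum and Non-Signaling Algorithms}

Akbari et al.~\cite{ACd25} simulate non-signaling algorithms online by conditional sampling. Conditional \emph{re}sampling gives a dynamic simulation.

\thmns*

\begin{proof}
Consider a non-signaling algorithm for $\Pi^\circ$ with locality $T\le\log n$ on $n$-node trees. Let $r=\lfloor\sqrt{\log n}\rfloor$. For large $n$, we have $n\ge r(5R+1)$ and $n>r^{2r}$. For an admissible forest $F$ on $[r]$, let $\mu_F$ be the marginal on $[r]$ of the output distribution on $\widehat F$.

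We define a random labeling $\lambda_\pi$ for every sequence $\pi$ of arcs that builds an admissible forest $F$, in such a way that $\lambda_\pi$ has law $\mu_F$. For the empty sequence, sample it directly. Now let $\pi'$ extend $\pi$ by an arc $e$, giving the forest $F'$. Let $U$ be the set of nodes at distance more than $T$ from $e$ in $F'$. The $T$-view of $U$ is the same in $F$ and $F'$. By Observation~\ref{obs:pad}, $\mu_F$ and $\mu_{F'}$ have the same marginal on $U$. Draw $\lambda_{\pi'}$ from $\mu_{F'}$ conditioned on agreeing with $\lambda_\pi$ on $U$. Then $\lambda_{\pi'}$ has law $\mu_{F'}$.

Each $\lambda_\pi$ fails to solve $\Pi$ with probability at most $1/n$, and there are fewer than $n$ sequences. So in some outcome all of them are correct. For this outcome, $\pi\mapsto\lambda_\pi$ is a \DL{} algorithm of locality $T$ on admissible forests with $r$ nodes. Theorem~\ref{thm:dyn} gives $T=\Omega(\log^* r)=\Omega(\log^* n)$.
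\end{proof}

\section{Algorithms for Relay Labeling}\label{sec:alg}

\subsection{The Online Algorithm}

\subsubsection{Previous Approach}

The coloring algorithms of~\cite{AEL23,CMN24} keep one consistent coloring in each group of seen nodes. When two incompatible groups meet, they build a barrier around the smaller one. Barriers can nest to depth $\log n$, and this determines the locality. We also maintain groups, but we postpone the choice for a group until one of its nodes is revealed. A barrier is then a single cut joint, and barriers do not nest.

\subsubsection{Our Algorithm}

The algorithm declares each joint open or cut when it is revealed. A \emph{block} is a component of the spanning subgraph of $J(G)$ whose edges are the joints declared open so far. Each block is \emph{free} or \emph{committed}. Initially, every node forms a free block. The nodes of a committed block have been assigned values and parents, which never change. We maintain the following invariant.
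\begin{itemize}
\item A free block is a path and contains no previously revealed node.
\item In a committed block, all nodes have the same value. Every edge of the block is the parent of exactly one of its two endpoints, and the nodes have no other parents. Every root has been revealed, and its value equals its signal.
\end{itemize}
To \emph{direct} a path towards one of its nodes is to give each other node, as its parent, the first edge on its way to that node.

When $v$ is revealed, the algorithm first fixes $s(v)$. If $v$ is not a joint, it uses (R2). Otherwise, let $a$ and $b$ be the out-neighbors of $v$, and let $A$ and $B$ be their blocks.
\begin{enumerate}
\item \emph{If both blocks are committed}, declare $v$ cut and set $s(v)=\max\{x(a),x(b)\}$.
\item \emph{If exactly one is committed, say $A$}, declare $v$ open and set $s(v)=0$. Give all nodes of $B$ the value of $A$, direct $B$ towards $b$, and set $p(b)=v$. The merged block is committed.
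\item \emph{If both are free}, declare $v$ open and set $s(v)=0$. If $A\ne B$, the merged block is a free path. If $A=B$, it becomes a cycle. Commit it with value $0$, giving each node the next edge around the cycle as its parent.
\end{enumerate}
Next, if the block containing the node $v$ is free, the algorithm commits it: $v$ becomes its root, the block is directed towards $v$, and all its nodes get the value $s(v)$. Finally, it outputs $(s(v),x(v),p(v))$.

\begin{lemma}\label{lem:online}
The algorithm has locality $2$. Constraints (R1)--(R3) hold at $v$ as soon as $v$ and its out-neighbors have been revealed.
\end{lemma}

\begin{proof}
The algorithm uses only the out-neighbors of the revealed nodes and the knowledge of which revealed nodes are joints. Radius $2$ suffices for this. Each case preserves the invariant, since $J(G)$ has maximum degree at most $2$.

A revealed node lies in a committed block, so (R1) follows from the invariant. Constraint (R2) holds by construction. Now let $v$ be a revealed joint whose out-neighbors have been revealed. If $v$ was declared open, it is an edge of a committed block and has signal $0$, so (R3) follows from the invariant. If $v$ was declared cut, it is not a parent of any node, and its signal was computed from two values that were already final. So (R3) holds in this case too.
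\end{proof}

\subsection{The Distributed Algorithm}

A \emph{sinkless orientation} of a graph gives an outgoing edge to every node of degree at least $3$. On bounded-degree graphs, it can be computed in $O(\log n)$ deterministic rounds and in $O(\log\log n)$ randomized rounds~\cite{GS17}; see also~\cite{BKK23}. We use it to keep roots and cuts apart.

\thmmain*

\begin{proof}
By Lemmas~\ref{lem:online} and~\ref{lem:local}, only the \LOCAL{} upper bounds remain. Let $G$ be a tree, so that $J(G)$ is a union of paths.

On each path, choose a maximal set of three-edge subpaths that are at distance at least $2$ from each other and from the ends of the path. This is a maximal independent set computation in a bounded-degree graph, so it takes $O(\log^* n)$ rounds~\cite{Lin92}. The three joints of a chosen subpath form a \emph{cut window}. Call a path \emph{long} if it has a cut window. A \emph{gap} of a long path is the subpath between two consecutive chosen subpaths, or between an end and the nearest chosen subpath. Each gap has at least three nodes; choose three of them as its \emph{root window}. By maximality, all gaps and all paths that are not long have length $O(1)$.

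A node of $G$ lies in at most one cut window and at most one root window. Form a graph whose vertices are the windows, with one edge for each node shared by two windows. It has maximum degree at most $3$, and it is simple because $G$ is a tree. Compute a sinkless orientation of it. A window of degree $3$ picks the node corresponding to an outgoing edge. Every other window picks a node that it does not share. No node is picked twice.

Declare the joints picked by cut windows to be cut, and all other joints to be open. The signal of every node that is not a cut joint is now fixed by (R2) and (R3). Each block of a long path has length $O(1)$ and contains exactly one gap. Let its root be the node picked by the root window of that gap. This node is not a cut joint, so its signal is known. Direct the block towards it and use its signal as the value of the block. This determines the signals of all cut joints.

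Every remaining path is a single block of length $O(1)$. It chooses any root and takes that root's signal as its value. All constraints hold, and the steps after the sinkless orientation take $O(1)$ rounds.
\end{proof}

\subsection{The Dynamic Algorithm}

\thmpm*

\begin{proof}
For the upper bound, recall that no edge can be inserted at a node of degree $5$. So once a node $v$ is settled, it stays settled, its out-neighbors are final, and so is whether it is a joint. This is all that the online algorithm needs to know about $v$. We reveal each node to that algorithm when it becomes settled, and we adopt the label returned. Unsettled nodes keep a default label. By Lemma~\ref{lem:online}, the labeling solves $\Pi^\circ$ at all times. An insertion can only settle nodes within distance $1$ of the new edge, so the locality is at most $1$.

For the lower bound, take a \DLpm{} algorithm for $\Pi^\circ$ with locality $T$ on $n$-node forests. Choose $r=\lfloor n/6\rfloor$ main nodes and attach five leaves to each of them by plain edges. To insert an arc $u\to v$ of an admissible forest on the main nodes, delete one plain edge at $u$ and one at $v$, and then insert the arc. Afterwards all main nodes are settled, so their labels solve $\Pi$. The three updates change the labels of main nodes only within distance $T$ of the new arc. This is a \DL{} algorithm for $\Pi$ on admissible forests with $r$ nodes. By Theorem~\ref{thm:dyn}, $T=\Omega(\log^* r)=\Omega(\log^* n)$.
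\end{proof}

\begin{thebibliography}{BCGK26}

\bibitem[ACd+25]{ACd25} A.~Akbari, X.~Coiteux-Roy, F.~d'Amore, F.~Le Gall, H.~Lievonen, D.~Melnyk, A.~Modanese, S.~Pai, M.-O.~Renou, V.~Rozho\v{n}, and J.~Suomela. Online locality meets distributed quantum computing. \emph{STOC}, 2025. arXiv:2403.01903.

\bibitem[AEL+23]{AEL23} A.~Akbari, N.~Eslami, H.~Lievonen, D.~Melnyk, J.~S\"arkij\"arvi, and J.~Suomela. Locality in online, dynamic, sequential, and distributed graph algorithms. \emph{ICALP}, 2023. arXiv:2109.06593.

\bibitem[AF14]{AF14} H.~Arfaoui and P.~Fraigniaud. What can be computed without communications? \emph{SIGACT News}, 45(3), 2014.

\bibitem[BCG+22]{BCG22} S.~Brandt, Y.-J.~Chang, J.~Greb\'ik, C.~Grunau, V.~Rozho\v{n}, and Z.~Vidny\'anszky. Local problems on trees from the perspectives of distributed algorithms, finitary factors, and descriptive combinatorics. \emph{ITCS}, 2022. arXiv:2106.02066.

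\bibitem[BCGK26]{BCGK26} Y.~Bourreau, F.~Casagrande, T.~G\"ottlicher, and A.~N.~Karunattillam. Dynamic 3-coloring of bipartite graphs with optimal locality. arXiv:2610.19710, 2026.

\bibitem[BG26]{BG26} S.~Brandt and T.~G\"ottlicher. A post-quantum lower bound for the distributed Lov\'asz local lemma. \emph{SODA}, 2026.

\bibitem[BKK+23]{BKK23} A.~Balliu et al. Sinkless orientation made simple. \emph{SOSA}, 2023. arXiv:2108.02655.

\bibitem[CKP19]{CKP19} Y.-J.~Chang, T.~Kopelowitz, and S.~Pettie. An exponential separation between randomized and deterministic complexity in the LOCAL model. \emph{SIAM J.\ Comput.}, 48(1), 2019.

\bibitem[CMN+24]{CMN24} Y.-J.~Chang, G.~Mishra, H.~T.~Nguyen, M.~Yang, and Y.-C.~Yeh. A tight lower bound for 3-coloring grids in the Online-LOCAL model. \emph{PODC}, 2024. arXiv:2312.01384.

\bibitem[dAL26]{dAL26} F.~d'Amore and H.~Lievonen. Superlogarithmic gap result for LCLs on trees in quantum-LOCAL. arXiv:2608.16854, 2026.

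\bibitem[DKL+24]{DKL24} A.~Dhar et al. Local problems in trees across a wide range of distributed models. \emph{OPODIS}, 2024. arXiv:2409.13795.

\bibitem[ER52]{ER52} P.~Erd\H{o}s and R.~Rado. Combinatorial theorems on classifications of subsets of a given set. \emph{Proc.\ London Math.\ Soc.} (3), 2, 1952.

\bibitem[FLS26]{FLS26} M.~Flin, L.~Li, and J.~Suomela. Quantum advantage for distributed symmetry breaking. arXiv:2609.26788, 2026.

\bibitem[GKM09]{GKM09} C.~Gavoille, A.~Kosowski, and M.~Markiewicz. What can be observed locally? \emph{DISC}, 2009.

\bibitem[GKM17]{GKM17} M.~Ghaffari, F.~Kuhn, and Y.~Maus. On the complexity of local distributed graph problems. \emph{STOC}, 2017.

\bibitem[GS17]{GS17} M.~Ghaffari and H.-H.~Su. Distributed degree splitting, edge coloring, and orientations. \emph{SODA}, 2017.

\bibitem[Lin92]{Lin92} N.~Linial. Locality in distributed graph algorithms. \emph{SIAM J.\ Comput.}, 21(1), 1992.

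\bibitem[Mar16]{Mar16} A.~S.~Marks. A determinacy approach to Borel combinatorics. \emph{J.\ Amer.\ Math.\ Soc.}, 29(2), 2016.

\bibitem[NS95]{NS95} M.~Naor and L.~Stockmeyer. What can be computed locally? \emph{SIAM J.\ Comput.}, 24(6), 1995.

\end{thebibliography}
\end{document}
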